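\documentclass[12pt, a4paper]{amsart}
\usepackage{hyperref, fullpage, amsmath, amsfonts, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Gal}{{\rm Gal}}

\begin{document}

\title{Unbounded fields with finitely many power classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of two theorems of Fehm and Jahnke:
The finiteness of $E^\times/(E^\times)^n$ for all finite extensions $E/F$ and all $n$ is not an elementary property of the field $F$,
and even if it holds in all models of the theory of $F$, there can be infinitely many extensions of $F$ of the same degree.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
This note is about two finiteness conditions on a field $F$:
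\begin{enumerate}
\item[$\mathrm{(F1)}$] $F$ is {\em bounded}: in each finite degree it has only finitely many extensions.
\item[$\mathrm{(F2)}$] The number $q_n(E):=|E^\times/(E^\times)^n|$ of $n$-th power classes is finite for all finite extensions $E/F$ and all $n\in\mathbb{N}$.
\end{enumerate}
They go back to Serre \cite[Ch.~III \S4]{Serre}, and it is classical that the first implies the second.
For their role in the model theory of fields see the introduction of \cite{FeJa},
and for cohomological consequences of $\mathrm{(F2)}$ see \cite{Rapinchuk}.
Fehm and Jahnke \cite{FeJa} separated the two conditions by proving the following.

\begin{Theorem}\label{thm:1}
There are elementarily equivalent fields $F$ and $F^*$ of characteristic zero such that $\mathrm{(F2)}$ holds for $F$ and fails for $F^*$.
\end{Theorem}

\begin{Theorem}\label{thm:2}
There is a field $F$ of characteristic zero such that $\mathrm{(F2)}$ holds for every $F^*\equiv F$, while $\mathrm{(F1)}$ fails for $F$.
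\end{Theorem}

\noindent
Their proof, the only one we know of, uses Kummer theory to turn $\mathrm{(F2)}$ into a condition on cyclic quotients,
and reduces this to quotients of prime order.
The condition is verified for certain products $G$ of finite groups,
and is carried over to the universal Frattini cover of $G$ by estimates for $p$-ranks based on the Nielsen-Schreier formula.
The cover is then realized as an absolute Galois group by the theorem of Lubotzky and van den Dries.

We take instead any Galois extension $L/K$ with group $G$, let $F$ be a maximal algebraic extension of $K$ with $F\cap L=K$,
and bound $q_n(E)$ directly by the pigeonhole principle (Lemma \ref{lem:count}).
This one lemma replaces the translation, the reduction to primes and the rank estimates.
It needs no description of the absolute Galois group of $F$, so projective groups and their realization drop out as well.
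What remains of the proof of the two theorems uses only basic algebra, the Galois correspondence, Zorn's lemma and \L o\'s's theorem.
In the last section we show that, as in \cite{FeJa}, the examples can be made pseudo-algebraically closed or henselian.

Several ingredients are taken from earlier work.
From \cite{FeJa} we keep the compactness argument (Lemma \ref{lem:logic}) and the choice of groups,
except that explicit affine groups take the place of commutator subgroups of wreath products.
Fields that are maximal with respect to avoiding a set are a classical device, see \cite{Quigley, McCarthy}.
The field $F$ used here also occurs in \cite[Lemma 4.9]{DLN}, where it serves to restrict the degrees of extensions.
Its maximality is the field theoretic form of the Frattini property,
and the idea of applying Frattini covers to the present problem is attributed in \cite{FeJa} to Bary-Soroker.

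\section{Counting power classes}

\noindent
All fields are of characteristic zero, and $G_F$ is the absolute Galois group of $F$.
For a profinite group $U$ we write $U'$ for the closure of its commutator subgroup.

Let $L/K$ be a Galois extension with group $G$, inside an algebraic closure $\overline{K}$.
By Zorn's lemma there is a field $K\subseteq F\subseteq\overline{K}$ that is maximal subject to $F\cap L=K$.
We call $F$ a {\em maximal field for $L/K$}.
A closed subgroup of $G_K$ restricts onto $G$ if and only if its fixed field meets $L$ in $K$. Hence:
\begin{equation}\label{eq:min}
 \mbox{$G_F$ restricts onto $G$, and no proper closed subgroup of $G_F$ does.}\tag{$*$}
\end{equation}
The next proof is a variant of the familiar observation that a cocycle is determined by its values on a set of generators.

\begin{Lemma}\label{lem:count}
Let $F$ be a maximal field for $L/K$, let $E/F$ be an extension of degree $m$, and let $n\in\mathbb{N}$.
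There is an open normal subgroup $U$ of $G$ of index at most $(n^m)!$ such that, if $d=(G:U')$ is finite, then
$$
 q_n(E)\leq n^{md}.
$$
\end{Lemma}

\begin{proof}
Write $E=F[X]/(f)$ and put $R=\overline{K}[X]/(f)$.
The group $G_F$ acts on the ring $R$ through the coefficients.
Using the basis $1,X,\dots,X^{m-1}$, we see that all stabilizers are open and that the ring of invariants is $E$.
By the Chinese remainder theorem, $R\cong\overline{K}^{\,m}$ as rings.
So we can choose for each $a\in E^\times$ an $n$-th root $\alpha_a\in R^\times$, and
$$
 M=\{\zeta\in R:\zeta^n=1\}
$$
is an abelian group of order $n^m$.
Let $N$ be the kernel of the action of $G_F$ on $M$, and let $U$ be the image of $N$ in $G$.
Then $N$ is open and normal of index at most $(n^m)!$ in $G_F$, hence so is $U$ in $G$.

Suppose that $d$ is finite, and choose $\sigma_1,\dots,\sigma_d\in G_F$ whose restrictions represent $G/U'$.
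Attach to each $a\in E^\times$ the tuple
$$
 \left(\frac{\sigma_1(\alpha_a)}{\alpha_a},\dots,\frac{\sigma_d(\alpha_a)}{\alpha_a}\right)\in M^d.
$$
As $|M^d|=n^{md}$, it suffices to show that if $a$ and $b$ have the same tuple,
then the $n$-th root $\gamma=\alpha_a/\alpha_b$ of $a/b$ lies in $E$.

Let $H\leq G_F$ be the stabilizer of $\gamma$. Equality of the tuples says that $\sigma_1,\dots,\sigma_d\in H$.
Since $\gamma^n\in E$, we have $c(\sigma):=\sigma(\gamma)/\gamma\in M$ for all $\sigma\in G_F$, and therefore
$$
 c(\sigma\tau)=\sigma(c(\tau)\gamma)/\gamma=c(\sigma)c(\tau)\quad\mbox{for }\sigma,\tau\in N.
$$
Thus $c|_N$ is a homomorphism to an abelian group, so $H$ contains all commutators of elements of $N$.
The image of $H$ in $G$ is therefore a closed subgroup that contains $U'$ and meets each of its cosets, that is, it equals $G$.
By \eqref{eq:min} we get $H=G_F$, and so $\gamma\in E$.
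\end{proof}

To pass to elementarily equivalent fields we use the argument of \cite[Prop.~2.7]{FeJa}, applied to power classes.

\begin{Lemma}\label{lem:logic}
Let $F$ be a field. Then $\mathrm{(F2)}$ holds for every $F^*\equiv F$ if and only if
for all $m,n\in\mathbb{N}$ there is $k\in\mathbb{N}$ such that $q_n(E)<k$ whenever $[E:F]=m$.
\end{Lemma}

\begin{proof}
Fix $m$ and $n$. Every extension of $F$ of degree $m$ has the form
$$
 F_y=F[X]/(X^m+y_1X^{m-1}+\dots+y_m),\quad y\in F^m.
$$
In the basis $1,X,\dots,X^{m-1}$, the ring operations of $F_y$ are given by integer polynomials in $y$ and the coordinates.
So there is a formula $\theta_k(y)$, independent of $F$, which says that $F_y$ is a field with $q_n(F_y)\geq k$.

If a bound $k$ exists, then $\neg\exists y\,\theta_k(y)$ holds in $F$, hence the same bound is valid for every $F^*\equiv F$.
Otherwise choose for each $k$ a tuple $y^{(k)}\in F^m$ satisfying $\theta_k$.
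Since $\theta_{k+1}$ implies $\theta_k$, \L o\'s's theorem shows that in a non-principal ultrapower $F^*$ of $F$ over $\mathbb{N}$
the class of $(y^{(k)})_k$ satisfies every $\theta_k$.
Then $F^*\equiv F$, and $\mathrm{(F2)}$ fails for $F^*$.
\end{proof}

\section{Choosing the groups}

\noindent
We need two groups in which the index $(G:U')$ is under control; compare \cite[Prop.~3.1 and 3.7]{FeJa}.
Let $S={\rm SL}_2(\mathbb{F}_4)\cong A_5$, the simple group of order $60$. For $k\in\mathbb{N}$ let
$$
 V_k=(\mathbb{F}_4^2)^k\quad\mbox{and}\quad P_k=V_k\rtimes S,
$$
where $S$ acts on each copy of $\mathbb{F}_4^2$ by matrix multiplication.

\begin{Lemma}\label{lem:affine}
If $U$ is an open subgroup of $G=\prod_{k\in\mathbb{N}}P_k$, then $(G:U')$ is finite.
\end{Lemma}

\begin{proof}
Let $s={\rm diag}(\omega,\omega^{-1})\in S$ with $\omega\in\mathbb{F}_4\setminus\mathbb{F}_2$.
Then $s-1$ is invertible on $V_k$, so each element of $V_k$ is a commutator $[s,v]=(s-1)v$ with $v\in V_k$.
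Together with $S'=S$ this gives $P_k'=P_k$.
Being open, $U$ contains $\prod_{k>r}P_k$ for some $r$.
The closed subgroup $U'$ then contains each $P_k$ with $k>r$, and hence their product.
\end{proof}

\begin{Lemma}\label{lem:simple}
If $U$ is an open normal subgroup of $G=S^{\mathbb{N}}$, then $U'=U$.
\end{Lemma}

\begin{proof}
Let $S_i$ be the $i$-th factor of $G$, and let $I$ be the set of those $i$ for which some $u\in U$ has $u_i\neq1$.
Given such $i$ and $u$, pick $s\in S_i$ not commuting with $u_i$.
Then $1\neq[u,s]\in U\cap S_i$, so $S_i\subseteq U$ by simplicity, and thus $S_i=S_i'\subseteq U'$.
Since $U'$ is closed, $U\subseteq\prod_{i\in I}S_i\subseteq U'$.
\end{proof}

\section{Constructing the examples}

\noindent
Both groups are Galois groups, as is every profinite group \cite{Waterhouse}.
We recall Waterhouse's argument in the case at hand.

\begin{Lemma}\label{lem:realize}
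Every product $G=\prod_{i\in\mathbb{N}}G_i$ of finite groups is the group of a Galois extension $L/K$ of characteristic zero.
\end{Lemma}

\begin{proof}
Let $g=(g_i)_i\in G$ act on the rational function field $L=\mathbb{C}(x_{i,h}:i\in\mathbb{N},\,h\in G_i)$ by $x_{i,h}\mapsto x_{i,g_ih}$, and let $K=L^G$.
The action is faithful and has open stabilizers. In particular its orbits are finite, so $L/K$ is Galois.
The injection $G\rightarrow\Gal(L/K)$ is continuous, so its image is closed. This image has fixed field $K$, hence is all of $\Gal(L/K)$.
\end{proof}

Theorems \ref{thm:1} and \ref{thm:2} therefore follow from the next two propositions, respectively.

\begin{Proposition}\label{prop:1}
Let $F$ be a maximal field for a Galois extension with group $G=\prod_{k\in\mathbb{N}}P_k$.
Then $\mathrm{(F2)}$ holds for $F$ and fails for some $F^*\equiv F$.
\end{Proposition}

\begin{proof}
Lemmas \ref{lem:count} and \ref{lem:affine} give $\mathrm{(F2)}$ for $F$.
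For each $k$, the preimage of $V_k$ under the epimorphism $G_F\rightarrow G\rightarrow P_k$ is the absolute Galois group of an extension $E_k/F$ of degree $60$.
It maps onto $V_k\cong(\mathbb{Z}/2\mathbb{Z})^{4k}$, so $E_k$ has at least $k$ distinct quadratic extensions.
These are generated by square roots of elements from distinct square classes, so $q_2(E_k)\geq k$.
Now apply Lemma \ref{lem:logic}.
\end{proof}

\begin{Proposition}\label{prop:2}
Let $F$ be a maximal field for a Galois extension with group $G=S^{\mathbb{N}}$.
Then $\mathrm{(F2)}$ holds for every $F^*\equiv F$, and $\mathrm{(F1)}$ fails for $F$.
\end{Proposition}

\begin{proof}
By Lemmas \ref{lem:count} and \ref{lem:simple}, every extension $E/F$ of degree $m$ satisfies
$$
 q_n(E)\leq n^{m\cdot(n^m)!},
$$
so the first claim follows from Lemma \ref{lem:logic}.
Composing the epimorphism $G_F\rightarrow S^{\mathbb{N}}$ with the projections gives infinitely many epimorphisms $G_F\rightarrow S$ with distinct kernels,
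and hence infinitely many Galois extensions of $F$ of degree $60$.
\end{proof}

\section{Pseudo-algebraically closed and henselian fields}

\noindent
The two propositions put no condition on the base field $K$.
We use this freedom to recover the additional properties of the examples in \cite[Prop.~4.4, 4.5 and 5.1]{FeJa}.

\begin{Proposition}
In each of Theorems \ref{thm:1} and \ref{thm:2}, the field $F$ can be chosen pseudo-algebraically closed.
Alternatively, it can be chosen to carry a non-trivial henselian valuation.
\end{Proposition}

\begin{proof}
Let $L/K$ be given by Lemma \ref{lem:realize} for the group $G$ in question.
If $K_1/K$ is a regular extension, then $K_1\cap L=K$, so $LK_1/K_1$ is again Galois with group $G$.
Proposition \ref{prop:1} or \ref{prop:2} then applies to a maximal field $F$ for $LK_1/K_1$, and this $F$ is algebraic over $K_1$.

For the first claim, use that every field $K$ has a regular extension $K_1$ that is pseudo-algebraically closed \cite[Prop.~13.4.6]{FJ},
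and that algebraic extensions of pseudo-algebraically closed fields are pseudo-algebraically closed \cite[Cor.~11.2.5]{FJ}.
For the second, take $K_1=K((t))$. Its $t$-adic valuation is henselian, hence so is the prolongation to $F$.
\end{proof}

\begin{Remark}
As in \cite[Rem.~4.6]{FeJa}, one also gets examples that are algebraic over $\mathbb{Q}$.
Let $K$ be obtained by adjoining $\sqrt{-1}$ to the field of totally real algebraic numbers.
Then $K$ is pseudo-algebraically closed and $G_K$ is free profinite of countably infinite rank \cite[Example 5.10.7]{Jarden}.
So both $\prod_kP_k$ and $S^{\mathbb{N}}$ are Galois groups over $K$, and Propositions \ref{prop:1} and \ref{prop:2} apply.
\end{Remark}

\end{document}
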